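\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}


\begin{document}

\title{Galois lifts of arbitrary purely inseparable towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11S15, 12F15, 12F12, 12J20}
\keywords{Artin-Schreier-Witt extensions, imperfect residue fields, non-modular extensions, lifting problem, $\Z_p$-extensions, embedding problems.}

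\begin{abstract}
Let $K$ be a discretely valued field of characteristic $p$ with residue field $k$. Srimathy proved that finite purely inseparable modular extensions of $k$ lift to cyclic extensions of $K$. We show that modularity is unnecessary, that the cyclic group can be replaced by any $p$-group, and that the residue fields of the intermediate layers can be prescribed arbitrarily. More generally, for every countably based pro-$p$ group we determine exactly which towers of purely inseparable extensions of $k$, finite or infinite, occur as towers of residue fields. The answer does not depend on the group, and for infinite towers there is an obstruction. For instance, if $1<[k:k^p]<\infty$, a sequence of wild and ferocious steps occurs in a $\Z_p$-extension of $K$ if and only if infinitely many of the steps are wild. We also treat arbitrary finite Galois groups, and we show that finite towers lift over henselian fields of mixed characteristic once the absolute ramification index exceeds a bound depending only on the group.
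\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $K$ be a discretely valued field whose residue field $k$ has characteristic $p>0$, and let $l/k$ be a finite purely inseparable extension. The cyclic lifting problem asks for a cyclic extension of $K$ with residue field $l$. If $K$ has characteristic $0$, there may be none, because results of Hyodo and Miki (\cite[Proposition (0-4)]{hyodo}, \cite{miki}) bound the inseparable residue degree of a cyclic extension in terms of the absolute ramification index. If $K$ has characteristic $p$, Srimathy constructed cyclic lifts, first for $l/k$ of exponent one (\cite[Theorem 4.1]{sri1}) and then for $l/k$ \emph{modular}, that is, a tensor product of simple extensions (\cite[Theorem 1.1]{sri2}). The main theorem of the latter paper (\cite[Theorem 4.1]{sri2}) also prescribes the layers of the lift by a finite word called a \emph{gene}. Each layer is either totally ramified or adjoins to the residue field the next root of a member of a fixed $p$-independent set. For non-cyclic groups, it is known that embedding problems over $K$ with $p$-group kernel are solvable (Witt \cite{witt} for $p$-groups, Bary-Soroker and T\^an \cite{bst} in general), and that every finite $p$-group is an inertia group when $K$ is complete (see \cite[\S5]{inoue}). These results do not prescribe the residue field.

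We first remove the restrictions on both the extension and the group.

\begin{thm}\label{thm:intro}
Let $K$ be a discretely valued field of characteristic $p$ with residue field $k$. Let $l/k$ be any finite purely inseparable extension and let $G$ be any finite $p$-group with $|G|\geq [l:k]$. Then there is a Galois extension $L/K$ with group $G$, residue field $l$ and ramification index $|G|/[l:k]$. In particular, $l/k$ has a cyclic lift of degree $[l:k]$.
\end{thm}

This is a special case of our main result (Theorem \ref{thm:main}), in which a gene is replaced by an arbitrary finite or infinite \emph{chain} $k=l_0\subseteq l_1\subseteq\cdots$ of purely inseparable steps of degree $1$ or $p$. A step of degree $1$ stands for a totally ramified layer. We give a necessary and sufficient condition for a chain to consist of the residue fields of the layers of a Galois extension with a given pro-$p$ group. Finite chains always do, and so do chains with infinitely many steps of degree $1$. Any other chain does if and only if for every $m$ it is preserved by a nonzero $l_m$-derivation of $\bigcup l_n$. In particular, every purely inseparable extension of $k$ of countable degree is the residue field of a $\Z_p$-extension of $K$ (Corollary \ref{cor:infinite}). We also settle, in characteristic $p$, the analogue for $\Z_p$-extensions of the question of Xiao and Zhukov on genomes (\cite[Question 11.1.3]{xz}), whose finite form was answered in \cite{sri2}. In contrast with the finite case, some words can fail to occur (Corollary \ref{cor:genome}).

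Here is an outline of the argument. Every chain, modular or not, is the chain of residue fields of a tower of \emph{simple} purely inseparable extensions $E_n/K$ (\S\ref{sec:simple}). Since $E_n$ and $K$ have the same absolute Galois group, an induction in which the base field varies shows that a generator of $E_n$ can be approximated by elements of Galois extensions of degree $p^n$ with prescribed group (\S\ref{sec:finite}). This handles finite chains, also over a tame base, and leads to a description of the residue fields of Galois extensions with any finite group (Corollary \ref{cor:allgroups}). For cyclic groups the lift is given by an explicit Witt vector (Remark \ref{rmk:explicit}). In this construction the first layer already depends on the whole chain, so one cannot pass to a limit. For infinite chains (\S\ref{sec:infinite}) we mark infinitely many steps, and arrange that the $m$-th layer has to anticipate the chain only as far as the $m$-th marked step. In \S\ref{sec:mixed} we transfer the finite case to mixed characteristic. Some elementary lemmas on valued fields are collected in Appendix \ref{app}.

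\section{Notations and Preliminaries}\label{sec:notn}

Unless stated otherwise, $K$ is a discretely valued field of characteristic $p$, not necessarily complete, with uniformizer $t$ and residue field $k$. We fix an extension $v$ of the valuation to an algebraic closure $K^{\alg}$, with $v(t)=1$. For a field $K\subseteq M\subseteq K^{\alg}$ we write $\OO_M$, $\overline{M}$ and $\Gamma_M$ for the valuation ring, residue field and value group. Algebraic extensions of $k$ are regarded as subfields of the residue field of $K^{\alg}$. We put $\wp(x)=x^p-x$.

A finite extension $M'/M$ satisfies the fundamental inequality
\begin{equation}\label{eqn:fund}
[\overline{M'}:\overline{M}]\,[\Gamma_{M'}:\Gamma_M]\leq [M':M].
\end{equation}
We call it \emph{full} if equality holds. In that case the valuation of $M$ has only one extension to $M'$, and the converse holds for separable extensions of discretely valued fields. We call $M'/M$ \emph{tame} if $\overline{M'}/\overline{M}$ is separable and $p\nmid[\Gamma_{M'}:\Gamma_M]$. Our reference for valuation theory is \cite{ep}.

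For a field $\Phi$, let $\GG_\Phi=\Aut(\Phi^{\alg}/\Phi)$ be its absolute Galois group. Homomorphisms are always continuous. If $\rho$ is a homomorphism from $\GG_\Phi$ to a finite group, $\Phi_\rho$ denotes the Galois extension of $\Phi$ corresponding to $\ker\rho$. If $E/K$ is purely inseparable, then $\GG_E=\GG_K$ and $E_\rho=K_\rho E$.

\section{Chains and $G$-lifts}\label{sec:chains}

\begin{defn}
A \emph{chain} $\CC$ over $k$ of length $d\in\{0,1,2,\dots,\infty\}$ is a sequence of fields $k=l_0\subseteq l_1\subseteq\cdots$, indexed by the integers $0\leq n\leq d$, such that each $l_n/l_{n-1}$ is purely inseparable of degree $1$ or $p$. The step $n$ is \emph{wild} if $l_n=l_{n-1}$ and \emph{ferocious} otherwise. We write $w(n)$ for the number of wild steps among $1,\dots,n$, so that $p^{w(n)}[l_n:k]=p^n$. A \emph{$\CC$-derivation} is a $k$-derivation $D$ of $l=\bigcup l_n$ such that $D(l_n)\subseteq l_n$ for all $n$.
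\end{defn}

\begin{defn}
Given $\CC$, an extension $M/K$ has \emph{level $n$} if $[M:K]=p^n$, $\overline{M}=l_n$ and $\Gamma_M=p^{-w(n)}\Z$.
\end{defn}

\begin{remark}\label{rmk:level}
By (\ref{eqn:fund}), $M$ has level $n$ as soon as $[M:K]\leq p^n$, $\overline{M}\supseteq l_n$ and $p^{-w(n)}\in\Gamma_M$.
\end{remark}

\begin{defn}
A \emph{filtered group} of length $d$ is a pro-$p$ group $G$ with open normal subgroups $G=G_0\supset G_1\supset\cdots$, indexed by the integers $0\leq n\leq d$, such that $[G:G_n]=p^n$ and $\bigcap G_n=1$. A \emph{$G$-lift} of a chain $\CC$ of length $d$ is a Galois extension $L/K$ with group $G$ such that $L_n=L^{G_n}$ has level $n$ for every $n$.
\end{defn}

Every countably based pro-$p$ group, finite or infinite, admits such a filtration.

\begin{remark}\label{rmk:gene}
A gene in the sense of \cite{sri2} is a finite word in letters $W$ and $F_a$, where the elements $a\in\OO_K$ have distinct, $p$-independent residues. It defines a chain in which $l_n$ is generated over $k$ by the elements $\overline{a}^{1/p^r}$, with $r$ the number of occurrences of $F_a$ among the first $n$ letters. Thus \cite[Theorem 4.1]{sri2} says that these particular chains have $G$-lifts for finite cyclic $G$. The same recipe attaches a chain to an infinite word, which we call an \emph{infinite gene}.
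\end{remark}

\section{Main Results}\label{sec:main}

\begin{thm}\label{thm:main}
Let $\CC$ be a chain over $k$ and let $G$ be a filtered group of the same length. Then $\CC$ has a $G$-lift if and only if at least one of the following holds:
\begin{enumerate}[\normalfont(a)]
\item $\CC$ has finite length;
\item $\CC$ has infinitely many wild steps;
\item for every $m$ there is a nonzero $\CC$-derivation that vanishes on $l_m$.
\end{enumerate}
\end{thm}

\begin{proof}
Necessity is Proposition \ref{prop:obstruction}. Sufficiency of (a) is the case $T=K$ of Theorem \ref{thm:tame} below, and sufficiency of (b) or (c) is Theorem \ref{thm:infinite}.
\end{proof}

Theorem \ref{thm:intro} follows by choosing any chain of length $\log_p|G|$ that ends at $l$. For infinite groups we obtain the following.

\begin{cor}\label{cor:infinite}
Let $G$ be an infinite countably based pro-$p$ group, let $l/k$ be purely inseparable of at most countable degree, and let $e\in\{1,p,p^2,\dots,\infty\}$. There is a Galois extension $L/K$ with group $G$, to which the valuation extends uniquely, with $\overline{L}=l$ and $[\Gamma_L:\Gamma_K]=e$, if and only if $e=\infty$ or $[l:kl^p]=\infty$.
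\end{cor}

\begin{proof}
Filter $G$. The extensions in question are the $G$-lifts of the infinite chains with union $l$ and $\log_p e$ wild steps. If $e=\infty$, such a chain exists and satisfies (b). Let $e<\infty$. If $[l:kl^p]<\infty$, then for any such chain $l=l_ml^p$ for some $m$, so (c) fails.

If $[l:kl^p]=\infty$, choose a $p$-basis $y_1,y_2,\dots$ of $l$ over $kl^p$ and a chain $(k_j)$ without wild steps whose union is $kl^p$. Begin with $\log_pe$ wild steps. Then exhaust $l$ by fields $k_j(y_1,\dots,y_m)$, raising $j$ or $m$ by one at each step, and adjoining $y_m$ only once $y_m^p\in k_j$. The derivation $\partial/\partial y_i$ preserves each of these fields and vanishes on those with $m<i$. So this chain satisfies (c).
\end{proof}

The \emph{genome} (\cite[\S2.2]{xz}) of a cyclic $p$-extension whose layers are all wild or ferocious is the word in $W$ and $F$ recording the types of the layers. We use the same term for $\Z_p$-extensions.

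\begin{cor}\label{cor:genome}
\begin{enumerate}[\normalfont(i)]
\item The chain of an infinite gene has a $\Z_p$-lift if and only if $W$ occurs infinitely often, or infinitely many letters $F_a$ occur a finite nonzero number of times.
\item Let $k$ be imperfect. An infinite word in $W$ and $F$ is the genome of a $\Z_p$-extension of $K$ if and only if $W$ occurs infinitely often or $[k:k^p]=\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) If $F_a$ occurs exactly $r$ times with $0<r<\infty$, put $y_a=\overline{a}^{1/p^r}$. These elements form a $p$-basis of $l$ over $kl^p$. Moreover $\partial/\partial y_a$ is a $\CC$-derivation that vanishes on the $l_n$ preceding the last occurrence of $F_a$. So (c) holds exactly when there are infinitely many $y_a$.

(ii) For sufficiency apply (i), replacing each $F$ by one fixed $F_a$ in the first case and by pairwise distinct letters $F_a$ in the second. Necessity follows from Corollary \ref{cor:infinite}, since $[l:l^p]\leq[k:k^p]$ for every algebraic extension $l/k$.
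\end{proof}

For finite chains we prove a stronger statement in \S\ref{sec:finite}. It includes the constructions over unramified and split cyclic extensions in \cite[\S8]{sri2}.

\begin{thm}\label{thm:tame}
Let $T/K$ be a finite tame Galois extension, let $G\to\Gal(T/K)$ be a surjection of finite groups whose kernel $P$ has order $p^d$, and let $\CC$ be a chain of length $d$. Then there are a Galois extension $L/K$ containing $T$ and an isomorphism $\Gal(L/K)\simeq G$ over $\Gal(T/K)$ such that $L/T$ is full and every intermediate field of degree $p^n$ over $T$ has residue field $\overline{T}l_n$.
\end{thm}

\begin{cor}\label{cor:allgroups}
Let $G$ be a finite group and let $l/k$ be a finite extension with maximal separable subextension $l_{\mathrm{sep}}$. The following are equivalent.
\begin{enumerate}[\normalfont(i)]
\item There is a full Galois extension of $K$ with group $G$ and residue field $l$.
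\item The extension $l/k$ is normal, and $G$ has a normal $p$-subgroup $P$ with $|P|\geq[l:l_{\mathrm{sep}}]$ such that $K$ has a full tame Galois extension with group $G/P$ and residue field $l_{\mathrm{sep}}$.
\end{enumerate}
If $K$ is henselian and $|G|=[l:k]$, they hold if and only if $l/k$ is normal and $\Aut(l/k)$ is a quotient of $G$.
\end{cor}

\begin{proof}
Given (i), take for $P$ the wild inertia group (\cite[Chapter 5]{ep}). Given (ii), normality gives $l=l_{\mathrm{sep}}l'$ with $l'/k$ purely inseparable of degree $[l:l_{\mathrm{sep}}]$. Apply Theorem \ref{thm:tame} to a chain of length $\log_p|P|$ ending at $l'$. For the last statement, (i) gives a surjection $G\to\Aut(l/k)$. Conversely, the kernel of such a surjection has order $[l:l_{\mathrm{sep}}]$, and the unramified lift of $l_{\mathrm{sep}}$ shows that (ii) holds.
\end{proof}

The definitions of \S\ref{sec:chains} also make sense when $K$ has characteristic $0$. In \S\ref{sec:mixed} we prove the following counterpart to the bounds of Hyodo and Miki. The proof does not give an explicit value of $e_0$.

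\begin{thm}\label{thm:mixed}
For every filtered group $G$ of finite length $d$ there is an integer $e_0$ with the following property. If $K$ is a henselian discretely valued field of characteristic $0$ with $v(p)\geq e_0$, then every chain of length $d$ over its residue field has a $G$-lift.
\end{thm}

\section{Simple inseparable lifts}\label{sec:simple}

The following observation is what removes the modularity hypothesis.

\begin{lemma}\label{lem:simple}
For every chain there is a tower $K=E_0\subset E_1\subset\cdots$ of the same length such that each $E_n/K$ is simple, purely inseparable and of level $n$. The elements $\theta$ with $E_n=K(\theta)$ are dense in $E_n$, and each of them satisfies $E_j=K(\theta^{p^{n-j}})$ for $0\leq j\leq n$.
\end{lemma}

\begin{proof}
Suppose that $E_0,\dots,E_n$ have been constructed, with $E_n=K(\theta)$. The intermediate fields of a simple purely inseparable extension $K(\theta)/K$ are the fields $K(\theta^{p^i})$. This gives the formula for $E_j$. If $n\geq1$, it also shows that every element of $E_n\setminus E_{n-1}$ generates $E_n$. These elements are dense, because any $z\in E_{n-1}$ is the limit of $z+t^N\theta$. Density is trivial for $n=0$.

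If the step $n+1$ is wild, let $U$ be the set of uniformizers of $E_n$. Otherwise write $l_{n+1}=l_n(y)$ and let $U$ be the set of lifts of $y^p$ to $\OO_{E_n}$. In both cases $U$ is open and nonempty, so it contains a generator $b$ of $E_n/K$. The field $E_{n+1}=K(b^{1/p})$ contains $E_n$ and has level $n+1$ by Remark \ref{rmk:level}.
\end{proof}

\section{Constructing lifts of finite chains}\label{sec:finite}

The next lemma is known, and takes the place of the theorem of Albert used in \cite{sri2}. The central case goes back to Witt \cite{witt}, and additive polynomials are used in the same way in \cite[\S3]{bst}. We include a proof of the form that we need.

\begin{lemma}\label{lem:witt}
Let $\Phi$ be an infinite field of characteristic $p$, let $H$ be a finite group with an elementary abelian normal $p$-subgroup $V$ of order $q$, and let $\rho:\GG_\Phi\to H/V$ be a homomorphism. There are a monic polynomial $f\in\Phi[X]$ of degree $q$ and an element $\alpha\in\Phi_\rho$ with the following property. Whenever $c\in\Phi$ and $f(x)=\alpha+c$, there is a lift $\rho':\GG_\Phi\to H$ of $\rho$ with $\Phi_{\rho'}=\Phi_\rho(x)$. If $V$ is central of order $p$, one may take $f=\wp$, and one may then replace $\alpha$ by $\alpha^{p^h}$ for any $h\geq0$.
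\end{lemma}

\begin{proof}
Put $M=\Phi_\rho$. The group $\Gal(M/\Phi)$ acts on $V$ through $\rho$ by conjugation. By the normal basis theorem, $M$ is a free $\Fp[\Gal(M/\Phi)]$-module of infinite rank. Every finite module embeds in a free one, so we may identify $V$ with a submodule of $M$. If $V$ is central of order $p$, we identify it with $\Fp$. The polynomial $f=\prod_{\lambda\in V}(X-\lambda)$ is additive and separable, and it lies in $\Phi[X]$.

Since $\mathrm{cd}_p\,\GG_\Phi\leq1$ (\cite[Chapter II, Proposition 3]{serre}), $\rho$ has a lift $\rho_0:\GG_\Phi\to H$. Its restriction to $\GG_M$ takes values in $V\subseteq M$. By the additive form of Hilbert's Theorem 90, there is $x_0$ separable over $M$ with $\rho_0(\sigma)=\sigma x_0-x_0$ for $\sigma\in\GG_M$. Then $\alpha=f(x_0)$ lies in $M$. If $f(x)=\alpha+c$, then $f(x-x_0)=c$, so $\xi(\sigma)=(\sigma-1)(x-x_0)$ is a cocycle on $\GG_\Phi$ with values in $V$. Hence $\rho'(\sigma)=\xi(\sigma)\rho_0(\sigma)$ is a homomorphism lifting $\rho$. On $\GG_M$ it is given by $\sigma\mapsto\sigma x-x$, so $\Phi_{\rho'}=M(x)$. The last assertion holds because $\alpha^{p^h}-\alpha\in\wp(M)$.
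\end{proof}

\begin{prop}\label{prop:approx}
Let $G$ be a finite group with a normal subgroup $P$ of order $p^d$, and let $\rho:\GG_K\to G/P$ be a homomorphism. Let $\theta\in K^{\alg}$ satisfy $\theta^{p^d}\in K$, and let $r$ be a real number. Then there are a lift $\rho':\GG_K\to G$ of $\rho$ and an element $y\in K_{\rho'}$ with $v(y-\theta)>r$.
\end{prop}

\begin{proof}
We use induction on $d$, for all $K$ at once. If $d=0$, take $y=\theta$. Otherwise let $V$ be the $p$-torsion subgroup of the center of $P$. It is normal in $G$, of order $q>1$. Put $\eta=\theta^{p^d/q}$ and $E=K(\eta)$. Then $\eta^q\in K$ and $\GG_E=\GG_K$.

Apply the induction hypothesis over $E$ to the subgroup $P/V$ of $G/V$. We get a lift $\rho_1:\GG_K\to G/V$ of $\rho$ and, since $E_{\rho_1}=K_{\rho_1}(\eta)$, a polynomial $g\in K_{\rho_1}[X]$ with $v(g(\eta)-\theta)>r$. Now apply Lemma \ref{lem:witt} over $K$ to $\rho_1$. For every $u\in K^\times$ it gives a lift $\rho':\GG_K\to G$ with
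\[
K_{\rho'}=K_{\rho_1}(x),\qquad f(x)=\alpha+\eta^qu^{-q},
\]
where $f$ and $\alpha$ do not depend on $u$. By Lemma \ref{lem:scale}, $ux\to\eta$ as $v(u)\to\infty$. So $y=g(ux)$ has the required property when $v(u)$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tame}]
Let $E_d=K(\theta)$ be as in Lemma \ref{lem:simple}. Apply Proposition \ref{prop:approx} to $\GG_K\to\Gal(T/K)=G/P$, with $r$ large in terms of $\theta$, and put $L=K_{\rho'}$. Then $T\subseteq L$ and $[L:T]\leq p^d$. Since $T/K$ is tame,
\begin{equation}\label{eqn:tame}
[\overline{T}l_n:\overline{T}]\,[\Gamma_T+p^{-w(n)}\Z:\Gamma_T]=p^n\qquad(0\leq n\leq d).
\end{equation}
By Lemma \ref{lem:close}, $\overline{L}\supseteq l_d$ and $p^{-w(d)}\in\Gamma_L$. By (\ref{eqn:fund}) and (\ref{eqn:tame}), $L/T$ is full of degree $p^d$. Hence $\rho'$ is surjective, and $P=\Gal(L/T)$ preserves the valuation of $L$. For $\sigma\in P$ we therefore have
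\[
p^dv(\sigma y-\theta)=v\bigl(\sigma(y^{p^d}-\theta^{p^d})\bigr)=p^dv(y-\theta)>p^dr .
\]
Let $H\subseteq P$ be a subgroup of index $p^n$. The element $\prod_{\sigma\in H}\sigma y$ of $L^H$ is then as close as we wish to $\theta^{p^{d-n}}$, which generates $E_n$. By Lemma \ref{lem:close} again, the residue field of $L^H$ contains $l_n$ and its value group contains $p^{-w(n)}$. By (\ref{eqn:fund}) and (\ref{eqn:tame}), its residue field is $\overline{T}l_n$.
\end{proof}

For explicit equations and for infinite chains we need to control one Artin-Schreier layer over several inseparable extensions at once. As in \cite{sri2}, we add a term with a large pole and remove $p$-th powers modulo $\wp$.

\begin{lemma}\label{lem:shift}
Let $M/K$ be finite, and let $\alpha\in M$, $a\in K$ and $h\geq0$. For $u\in K^\times$ let $x$ satisfy
\begin{equation}\label{eqn:layer}
\wp(x)=\alpha+a\,u^{-p^{h+1}}.
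\end{equation}
If $v(u)$ is large enough, then for $0\leq j\leq h$ the residue field and value group of $M(x,a^{1/p^j})$ contain those of $M(a^{1/p^{j+1}})$.
\end{lemma}

\begin{proof}
Put $c=au^{-p^{h+1}}$, $u_j=u^{p^{h-j}}$ and $x_j=x-\sum_{i=1}^jc^{1/p^i}$. Then $u_jx_j\in M(x,a^{1/p^j})$ and
\[
\wp(x_j)=\alpha+c^{1/p^j}=\alpha+a^{1/p^j}u_j^{-p}.
\]
By Lemma \ref{lem:scale}, $u_jx_j\to a^{1/p^{j+1}}$ as $v(u)\to\infty$. Now apply Lemma \ref{lem:close}.
\end{proof}

\begin{remark}\label{rmk:explicit}
Let $\CC$ have finite length $d$, let $E_d=K(\theta)$ be as in Lemma \ref{lem:simple}, and put $a=\theta^{p^d}$. If each $N_m$ is large enough in terms of its predecessors, the Witt vector
\[
\bigl(a\,t^{-p^{N_1}},\ a\,t^{-p^{N_2}},\ \dots,\ a\,t^{-p^{N_d}}\bigr)
\]
defines a cyclic lift of $\CC$. Indeed, its $m$-th layer is given by $\wp(x_m)=\alpha_{m-1}+at^{-p^{N_m}}$ with $\alpha_{m-1}\in L_{m-1}$ independent of $N_m$. Lemma \ref{lem:shift} with $h=d-m$ shows inductively that $L_mE_j$ has level $m+j$ whenever $m+j\leq d$.

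For example, let $k=\Fp(X,Y,Z)$ and $K=k((t))$. For Sweedler's non-modular extension $l=k(Z^{1/p^2},\,X^{1/p}Z^{1/p^2}+Y^{1/p})$ of degree $p^3$ (\cite{sweedler}), one can take $d=3$ and
\[
a=X^{p^2}Z^p+Y^{p^2}+t^{p^2}Z .
\]
\end{remark}

\section{Lifts of infinite chains}\label{sec:infinite}

In this section $\CC$ and $G$ have infinite length. The obstruction comes from the familiar fact that the leading term of a wild automorphism is a derivation.

\begin{prop}\label{prop:obstruction}
If $\CC$ has a $G$-lift $L$ and only finitely many wild steps, then it satisfies condition {\normalfont(c)} of Theorem \ref{thm:main}.
\end{prop}

\begin{proof}
We may enlarge $m$ so that no step after $m$ is wild. Then $\OO_L$ is a discrete valuation ring with a uniformizer $\pi\in L_m$. Choose $1\neq\sigma\in G_m$. It preserves $\OO_L$, since each $L_n/K$ is full, and it acts trivially on $l$, since $l/k$ is purely inseparable. So there is a largest integer $i\geq1$ with $(\sigma-1)\OO_L\subseteq\pi^i\OO_L$. As $\sigma\pi=\pi$, the formula
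\[
D(\overline{x})=\overline{\pi^{-i}(\sigma x-x)}\qquad(x\in\OO_L)
\]
defines a nonzero additive map $l\to l$. It is a derivation because $\sigma(xy)-xy=\sigma(x)(\sigma y-y)+(\sigma x-x)y$. It vanishes on $l_m$, and it preserves $l_n$ for $n\geq m$ because $\sigma(L_n)=L_n$.
\end{proof}

For the converse we mark infinitely many steps $n_1<n_2<\cdots$ of $\CC$ and assemble the remaining steps into an auxiliary chain.

\begin{lemma}\label{lem:mark}
Suppose that $\CC$ satisfies {\normalfont(b)} or {\normalfont(c)}. There are integers $0=n_0<n_1<\cdots$ and a chain $(k_j)$ over $k$ of length $\sup_m h_m$, where $h_m=n_m-m$, such that
\begin{equation}\label{eqn:mark}
l_{m+j}=l_{n_m}k_j,\qquad w(m+j)=\max\{w(n_m),w'(j)\}\qquad(m\geq0,\ h_m\leq j\leq h_{m+1}).
\end{equation}
Here $w'$ counts the wild steps of $(k_j)$. Moreover, one of the following holds:
\begin{itemize}
\item[\normalfont(W)] $n_1,n_2,\dots$ are exactly the wild steps of $\CC$, and $w'=0$;
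\item[\normalfont(F)] for every $m\geq1$ the step $n_m$ is ferocious and $l_{n_m}^p\subseteq k_{h_m}$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $h_m\leq j\leq h_{m+1}$ means $n_m\leq m+j<n_{m+1}$. Under (b), let $n_1<n_2<\cdots$ be the wild steps and let $(k_j)$ list the distinct terms of $\CC$. Then $k_j=l_{m+j}$ and $w(m+j)=m$ in this range, so (\ref{eqn:mark}) and (W) hold.

Under (c), let $l'$ be the common kernel of all $\CC$-derivations. It is a field containing $kl^p$. Put $l'_n=l_n\cap l'$. We claim that $l_n$ and $l'$ are linearly disjoint over $l'_n$. Otherwise take a shortest relation $\sum a_ic_i=0$ with $a_i\in l_n$, $a_1=1$, and with $c_i\in l'$ linearly independent over $l'_n$. For any $\CC$-derivation $D$, the relation $\sum D(a_i)c_i=0$ is shorter and has coefficients in $l_n$, so all $D(a_i)$ vanish. Thus all $a_i$ lie in $l'_n$, a contradiction.

Let $n_1<n_2<\cdots$ be the indices $n$ with $l_nl'\neq l_{n-1}l'$. These steps are ferocious. There are infinitely many, because (c) gives $l_nl'\neq l$ for every $n$. By the claim,
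\[
[l_n:l'_n]=[l_nl':l']=p^m\qquad(n_m\leq n<n_{m+1}).
\]
Hence $l'_n=l'_{n-1}$ at the marked steps, and $[l'_n:l'_{n-1}]=[l_n:l_{n-1}]$ at all other steps. So the rule $k_j=l'_{m+j}$ for $h_m\leq j\leq h_{m+1}$ consistently defines a chain, and $w'(j)=w(m+j)$. In this range $[l_{n_m}k_j:k_j]\geq[l_{n_m}l':l']=p^m=[l_{m+j}:k_j]$, which proves (\ref{eqn:mark}). Finally $l_{n_m}^p\subseteq l_{n_m}\cap l'=k_{h_m}$, so (F) holds.
\end{proof}

In case (W) we must be able to produce a totally ramified layer at every stage. We do this by keeping the construction defined over a Laurent series field over $\Fp$.

\begin{defn}\label{defn:stable}
Let $M/E$ be a finite totally ramified Galois extension of complete discretely valued fields of characteristic $p$. A uniformizer $\pi$ of $M$ is \emph{stable} for $M/E$ if the subfield $\Fp((\pi))$ of $M$ is preserved by $\Gal(M/E)$.
\end{defn}

\begin{thm}\label{thm:infinite}
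If $\CC$ satisfies {\normalfont(b)} or {\normalfont(c)}, then it has a $G$-lift.
\end{thm}

\begin{proof}
By Lemma \ref{lem:completion} we may assume that $K$ is complete. Take $n_m$, $h_m$ and $(k_j)$ from Lemma \ref{lem:mark}, and apply Lemma \ref{lem:simple} to the chain $(k_j)$. Thus $E_j$ has degree $p^j$, residue field $k_j$ and value group $p^{-w'(j)}\Z$. From now on, levels refer to $\CC$. We construct homomorphisms $\rho_m:\GG_K\to G/G_m$, each lifting the previous one, such that the fields $L_m=K_{\rho_m}$ satisfy:
\begin{itemize}
\item[$(A_m)$] $L_mE_j$ has level $m+j$ for $0\leq j\leq h_m$;
\item[$(B_m)$] in case (W), the extension $L_mE_{h_m}/E_{h_m}$ is totally ramified and has a stable uniformizer.
\end{itemize}
Taking $j=0$ shows that $L_m$ has level $m$. So $\rho_m$ is surjective and $\bigcup L_m$ is a $G$-lift.

Both conditions are trivial for $m=0$. Suppose that $\rho_m$ has been constructed, and put
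\[
h=h_{m+1},\qquad E=E_h,\qquad M=L_mE .
\]
For $h_m\leq j\leq h$, the field $L_mE_j$ has degree at most $p^{m+j}$. It contains $E_j$ and the field $L_mE_{h_m}$ of level $n_m$. By (\ref{eqn:mark}) and Remark \ref{rmk:level} it has level $m+j$. So $L_mE_j$ has level $m+j$ for all $j\leq h$. In particular, $M$ has level $n_{m+1}-1$.

In each of the two cases we shall find $\theta$ such that
\begin{equation}\label{eqn:theta}
E=K(\theta)\quad\text{and}\quad M(\theta^{1/p})\text{ has level }n_{m+1}=m+h+1 .
\end{equation}
Put $a=\theta^{p^h}\in K$. Then $E_j=K(a^{1/p^j})$ for $j\leq h$, and $L_m(a^{1/p^j})$ has level $m+j$ for $j\leq h+1$. By Lemma \ref{lem:shift} and Remark \ref{rmk:level}, $(A_{m+1})$ will hold provided that $L_{m+1}=L_m(x)$, where $x$ satisfies (\ref{eqn:layer}) with a fixed $\alpha\in L_m$ and $v(u)$ large enough. Note also that $G_m/G_{m+1}$ is central of order $p$ in $G/G_{m+1}$, so the last part of Lemma \ref{lem:witt} applies.

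\smallskip
\noindent\emph{Case} (F). Write $l_{n_{m+1}}=l_{n_{m+1}-1}(y)$. Then $y^p\in k_h=\overline{E}$. By Lemma \ref{lem:simple}, $y^p$ has a lift $\theta$ that generates $E$ over $K$, and this $\theta$ satisfies (\ref{eqn:theta}). Lemma \ref{lem:witt}, applied over $K$ with $c=au^{-p^{h+1}}$, gives the required lift $\rho_{m+1}$.

\smallskip
\noindent\emph{Case} (W). Here $\Gamma_E=\Z$ and $\Gamma_M=\Gamma_{L_mE_{h_m}}=p^{-m}\Z$. So $M/E$ is totally ramified with group $G/G_m$, and the uniformizer $\pi$ provided by $(B_m)$ is a stable uniformizer for $M/E$. By Lemma \ref{lem:stable}(ii) and the density statement in Lemma \ref{lem:simple}, we may change $\pi$ so that it remains stable and $\theta=N_{M/E}(\pi)$ generates $E$ over $K$. Put
\[
\Phi=\Fp((\theta))\subseteq E,\qquad \Phi'=\Fp((\pi))\subseteq M .
\]
By Lemma \ref{lem:stable}(i), $\Phi'/\Phi$ is Galois with group $G/G_m$. In particular $\theta$ is not a $p$-th power in $\Phi'$, so $\Phi'(\theta^{1/p})=\Fp((\pi^{1/p}))$. Thus $\pi^{1/p}\in M(\theta^{1/p})$, and (\ref{eqn:theta}) holds.

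The homomorphism $\rho_m$ is the composite of the restriction $\GG_K=\GG_E\to\GG_\Phi$ with a homomorphism $\tau:\GG_\Phi\to G/G_m$ such that $\Phi_\tau=\Phi'$. Apply Lemma \ref{lem:witt} over $\Phi$ to $\tau$. Since $M^{p^h}\subseteq L_m$, after replacing $\alpha$ by $\alpha^{p^h}$ we have $\alpha\in\Phi'\cap L_m$. The element $a$ lies in $\Phi\cap K$ and has positive valuation. Let $u$ be a large power of $a$, and let $x$ satisfy (\ref{eqn:layer}). Then $\Phi'(x)=\Phi_{\tau'}$ for a lift $\tau':\GG_\Phi\to G/G_{m+1}$ of $\tau$. Let $\rho_{m+1}$ be the composite of $\tau'$ with the restriction. It lifts $\rho_m$, and its kernel consists of the elements of $\ker\rho_m$ that fix $x$. Hence $L_{m+1}=L_m(x)$, and $(A_{m+1})$ holds.

In particular $L_{m+1}E=M(x)$ has level $n_{m+1}$, so it is totally ramified of degree $p$ over $M$. Therefore $\Phi'(x)/\Phi'$ is not unramified. As the residue field of $\Phi'$ is $\Fp$, this extension is totally ramified of degree $p$. So $\Phi'(x)=\Fp((\pi'))$ with $v(\pi')=p^{-m-1}$, and $\pi'$ is a uniformizer of $M(x)$. It is stable for $M(x)/E$ because $\Phi'(x)$ is Galois over $\Phi\subseteq E$. This proves $(B_{m+1})$.
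\end{proof}

\begin{remark}
Condition (c) depends on the chain and not only on its union. Let $k=\Fp(a_i,b_i,c_i: i\geq1)$ be a rational function field and let $l=k(a_i^{1/p},b_i^{1/p^\infty},c_i^{1/p^\infty}: i\geq1)$. By Corollary \ref{cor:infinite}, some chain without wild steps and with union $l$ has a $\Z_p$-lift. Now form such a chain by adjoining, for each $i$, first $a_i^{1/p}$, then $z_i=b_i^{1/p}+a_i^{1/p}c_i^{1/p}$, and only afterwards the successive roots of $b_i$ and $c_i$. Some $l_n$ contains $a_i^{1/p}$ and $z_i$ but not $c_i^{1/p}$. A $\CC$-derivation $D$ kills $kl^p$, so $D(z_i)=c_i^{1/p}D(a_i^{1/p})$. As both derivatives lie in $l_n$, we get $D(a_i^{1/p})=0$ for all $i$, and so $D=0$. This chain has no $G$-lift for any $G$.
\end{remark}

\section{Mixed characteristic}\label{sec:mixed}

We use an ultraproduct form of the principle, due to Krasner and Deligne \cite{deligne}, that highly ramified fields of characteristic $0$ approximate fields of characteristic $p$.

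\begin{proof}[Proof of Theorem \ref{thm:mixed}]
Suppose that there is no such $e_0$. Then there are henselian discretely valued fields $K^{(i)}$ of characteristic $0$, with $v(p)\to\infty$, and chains $(l^{(i)}_n)$ of length $d$ that have no $G$-lift. Take ultraproducts along a nonprincipal ultrafilter. We obtain a henselian valued field $(K^*,v^*)$ and a chain $(l_n^*)$ of length $d$ over its residue field $k^*$.

The value group of $v^*$ contains $\Z$ as a convex subgroup, and $v^*(p)>\Z$. Let $v_0$ be the coarsening of $v^*$ obtained by dividing the value group by $\Z$. It is henselian. Its residue field $K^\circ$ has characteristic $p$ and carries a discrete valuation with residue field $k^*$. By Theorem \ref{thm:main}, $(l_n^*)$ has a $G$-lift $L^\circ/K^\circ$. Let $L^*/K^*$ be the $v_0$-unramified extension with residue field $L^\circ$. It is Galois with group $G$. The $v_0$-residue field of $(L^*)^{G_n}$ is $(L^\circ)^{G_n}$, so its $v^*$-residue field is $l_n^*$.

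By \L o\'s's theorem, $L^*$ with its $G$-action is an ultraproduct of extensions $L^{(i)}/K^{(i)}$, almost all of which are Galois with group $G$. The unique extension of $v^*$ to $L^*$ is the ultraproduct of their valuations. So the ultraproduct of the residue fields of the $(L^{(i)})^{G_n}$ is $k^*$-isomorphic to $l_n^*$. All degrees are at most $p^d$, so such an isomorphism is described by finitely many elements of $k^*$. Hence, for almost all $i$ and every $n\leq d$, the residue field of $(L^{(i)})^{G_n}$ is $l_n^{(i)}$. Finite extensions of $K^{(i)}$ are full, so $L^{(i)}$ is a $G$-lift. This is a contradiction.
\end{proof}

\appendix

\section{Auxiliary Lemmas}\label{app}

\begin{lemma}\label{lem:close}
Let $M/K$ be finite and let $\theta\in K^{\alg}$. If $y\in K^{\alg}$ is close enough to $\theta$, then the residue field and value group of $M(y)$ contain those of $M(\theta)$.
\end{lemma}

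\begin{proof}
Write a uniformizer of $M(\theta)$, and lifts of a $k$-basis of its residue field, in the form $g_i(\theta)$ with $g_i\in M[X]$. For $y$ close to $\theta$ we have $v(g_i(y)-g_i(\theta))>v(g_i(\theta))$ for all $i$.
\end{proof}

\begin{lemma}\label{lem:scale}
Let $f\in K^{\alg}[X]$ be monic of degree $q$, a power of $p$, and let $\alpha,b\in K^{\alg}$. For each $u\in K^\times$ let $x$ be any solution of $f(x)=\alpha+bu^{-q}$. Then $ux\to b^{1/q}$ as $v(u)\to\infty$.
\end{lemma}

\begin{proof}
The element $ux$ is a root of the monic polynomial $u^qf(X/u)-u^q\alpha-b$, which tends coefficientwise to $X^q-b=(X-b^{1/q})^q$. So $ux-b^{1/q}$ is a root of a monic polynomial of degree $q$ whose other coefficients tend to $0$.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $M/E$ be as in Definition \ref{defn:stable}, with group $H$.
\begin{enumerate}[\normalfont(i)]
\item If $\pi$ is a stable uniformizer and $\theta=N_{M/E}(\pi)$, then $\Fp((\pi))/\Fp((\theta))$ is Galois, and restriction identifies $H$ with its Galois group.
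\item The norms of the stable uniformizers form an open subset of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\sigma\in H$ write $\sigma\pi=\psi_\sigma(\pi)$ with $\psi_\sigma\in\Fp[[X]]$ of order $1$. Put $\phi=\prod_\sigma\psi_\sigma$, so that $\theta=\phi(\pi)$.

(i) The series $\phi$ has order $|H|$, so $[\Fp((\pi)):\Fp((\theta))]=|H|$. The group $H$ fixes $\Fp((\theta))$, and it acts faithfully on $\Fp((\pi))$ because $M=E(\pi)$.

(ii) From $\sigma\theta=\theta$ we get $\phi\circ\psi_\sigma=\phi$ in $\Fp[[X]]$. By (i), $\theta$ is not a $p$-th power in $\Fp((\pi))$. So $d\phi/dX$ is a nonzero element of $\Fp[[X]]$, and it does not vanish at any $\sigma\pi$. By Hensel's lemma, $\phi$ maps a neighborhood $U_\sigma$ of $\sigma\pi$ in $M$ homeomorphically onto a neighborhood of $\theta$. For $\theta_1\in E$ close to $\theta$, let $\pi_1$ be the solution of $\phi(\pi_1)=\theta_1$ close to $\pi$. It is a uniformizer. Both $\sigma\pi_1$ and $\psi_\sigma(\pi_1)$ lie in $U_\sigma$ and are mapped to $\theta_1$ by $\phi$, so they are equal. Hence $\pi_1$ is stable, and $N_{M/E}(\pi_1)=\phi(\pi_1)=\theta_1$.
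\end{proof}

\begin{lemma}\label{lem:completion}
If a chain has a $G$-lift over the completion $\widehat{K}$, then it has one over $K$.
\end{lemma}

\begin{proof}
Embed $K^{\alg}$ in $\widehat{K}^{\alg}$ compatibly with $v$, and let $\widehat\rho_m:\GG_{\widehat K}\to G/G_m$ describe the given lift. We construct compatible homomorphisms $\rho_m:\GG_K\to G/G_m$ that restrict to $\widehat\rho_m$. Given $\rho_m$, choose a lift $\rho':\GG_K\to G/G_{m+1}$ by Lemma \ref{lem:witt}. On $\GG_{\widehat K}$ it differs from $\widehat\rho_{m+1}$ by a character with values in the central subgroup $G_m/G_{m+1}\simeq\Fp$. By Hensel's lemma $\widehat K=K+\wp(\widehat K)$, so this character is the restriction of a character of $\GG_K$. Twisting $\rho'$ accordingly gives $\rho_{m+1}$. The field $K_{\rho_m}$ has degree at most $p^m$ over $K$, and its completion is $\widehat K_{\widehat\rho_m}$. So it has level $m$.
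\end{proof}

\begin{thebibliography}{Sri24b}

\bibitem[BT10]{bst} L.~Bary-Soroker and N.~D.~T\^an, \emph{On $p$-embedding problems in characteristic $p$}, arXiv:1008.1879 (2010).

\bibitem[Del84]{deligne} P.~Deligne, \emph{Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$}, in: Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, Paris, 1984, 119--157.

\bibitem[EP05]{ep} A.~J.~Engler and A.~Prestel, \emph{Valued fields}, Springer, Berlin, 2005.

\bibitem[Hyo87]{hyodo} O.~Hyodo, \emph{Wild ramification in the imperfect residue field case}, Adv. Stud. Pure Math. \textbf{12} (1987), 287--314.

\bibitem[Ino25]{inoue} T.~Inoue, \emph{Hasse-Arf property and abelian extensions for local fields with imperfect residue fields}, arXiv:2504.09543 (2025).

\bibitem[Mik74]{miki} H.~Miki, \emph{On $\Z_p$-extensions of complete $p$-adic power series fields and function fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{21} (1974), 377--393.

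\bibitem[Ser97]{serre} J.-P.~Serre, \emph{Galois cohomology}, Springer, Berlin, 1997.

\bibitem[Sri24a]{sri1} S.~Srimathy, \emph{Totally ramified subfields of $p$-algebras over discrete valued fields with imperfect residue}, arXiv:2406.17497 (2024).

\bibitem[Sri24b]{sri2} S.~Srimathy, \emph{Artin-Schreier-Witt lifts of purely inseparable extensions}, arXiv:2410.21612 (2024).

\bibitem[Swe68]{sweedler} M.~E.~Sweedler, \emph{Structure of inseparable extensions}, Ann. of Math. (2) \textbf{87} (1968), 401--410.

\bibitem[Wit36]{witt} E.~Witt, \emph{Konstruktion von galoisschen K\"orpern der Charakteristik $p$ zu vorgegebener Gruppe der Ordnung $p^f$}, J. Reine Angew. Math. \textbf{174} (1936), 237--245.

\bibitem[XZ15]{xz} L.~Xiao and I.~Zhukov, \emph{Ramification of higher local fields, approaches and questions}, St. Petersburg Math. J. \textbf{26} (2015), 695--740.

\end{thebibliography}

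\end{document}
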